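# Null cones determine the Palatini frames of scalar-tensor gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozak and Borowiec divided Palatini scalar-tensor theories into orbits of a group of frame transformations and showed that theories on one orbit are solution-equivalent. We prove a converse in every dimension $n\ge4$, for a larger class which allows several scalars, derivative-dependent coefficients and, for one scalar, kinetic braiding. The null cones of one generic solution of an analytic theory, given on an arbitrarily small region, determine the Einstein frame metric up to a constant, even if the theory is unknown. Uniqueness holds among all theories with at most $n-2$ scalars and all two-derivative theories with at most $n-1$ scalars. Both bounds are optimal. For single-field theories, and for two-derivative theories with a given number $N<n$ of fields, the cones also determine the orbit of the gravitational action, locally in field space and up to normalization. The result is applied to Palatini $F(\hat R)$ gravity.

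## I. Introduction

A scalar-tensor theory can be written in many sets of variables, or frames, so two actions that look unrelated may describe the same dynamics. The Palatini approach enlarges this freedom, because the connection can be redefined independently of the metric. Building on the invariants of the metric theory [2], Kozak and Borowiec [1] found a six-function family of Palatini actions closed under conformal and almost-geodesic transformations. They showed that it splits into solution-equivalent orbits, labelled by Einstein frame data $(\epsilon,\mathcal V,\alpha)$.

Later work enlarged the actions and the transformations. Torsion and general non-metricity couplings were treated in [3], and Horndeski-type terms in [4]. The closest extension is due to Kozak [5], whose four-dimensional single-field action is closed under disformal transformations and reduces to kinetic gravity braiding [6].

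These results show that theories on one orbit share their solutions. They leave open whether different orbits can share solutions through some other correspondence, which might contain higher derivatives [7] or be non-local. A strong form of the question keeps only what all conformal frames have in common: can solutions of inequivalent theories have the same null cones?

Uniqueness of the conformal factor has been studied for Einstein metrics [8] and for metrics with prescribed Ricci or energy-momentum tensor [9]. It can also be deduced from active measurements in a fixed Einstein-scalar theory [10]. Rainich-type results recover scalar field data once the full metric is known [11]. To our knowledge, none of these covers a single conformal structure together with an unknown Lagrangian.

The aim of this paper is to settle that case for generic solutions. The proof uses two known ideas. One is that the amplitude of a gravitational wave is sensitive to the Einstein frame conformal factor [12]. The other is to prove genericity by counting dimensions of jet spaces, in the tradition of Einstein's "strength" of a system; for related genericity theorems see [13].

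Sections II and III set up the theories and their invariants, extending [1,5] directly. The main results are in Section IV, which recovers the Einstein metric from the cones, and Section V, which recovers the orbit. Auxiliary proofs are collected in two Appendices. All statements are local, and all fields are smooth.

## II. Action functional and transformation formulae

Let $g$ be a Lorentzian metric, $\Gamma$ a torsion-free connection and $\Phi=(\Phi^1,\dots,\Phi^N)$ scalar fields in dimension $n\ge4$. We call a tensor *first-order* if it is built from $g$, $g^{-1}$, $\delta$ and $d\Phi^I$, with coefficients depending smoothly on $\Phi^I$ and $g^{\mu\nu}\partial_\mu\Phi^I\partial_\nu\Phi^J$. First-order densities carry an extra factor $\sqrt{-g}$. Consider

$$
S=\frac1{2\kappa^2}\int d^nx\Big[\mathfrak a^{\mu\nu}R_{\mu\nu}(\Gamma)+C^\alpha_{\mu\nu}\nabla^\Gamma_\alpha\mathfrak a^{\mu\nu}+H\,\partial_\mu(\mathfrak a^{\mu\nu}\partial_\nu\Phi)+\mathfrak k\Big]+S_{\rm matter}[g^J,\chi].\tag{1}
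$$

The symmetric density $\mathfrak a$, the density $\mathfrak k$, the tensor $C$, the scalar $H$ and the matter metric $g^J$ are first-order. The braiding coefficient $H$ is allowed only for $N=1$. We assume that

$$\sqrt{-q}\,q^{\mu\nu}=\mathfrak a^{\mu\nu}$$

defines a Lorentzian metric $q$, and that $g$ is in turn first-order in $(q,\Phi)$.

Under this assumption (1) contains the actions of [1] and [5]. Indeed, the difference between $\Gamma$ and the Levi-Civita connection of $q$ is linear in $\nabla^\Gamma\mathfrak a$. For $N=1$, any term linear in $\nabla^\Gamma g$ or $\nabla^\Gamma d\Phi$ therefore reduces to terms of (1) and a multiple of $q^{\mu\nu}\partial_\mu\Phi\,\partial_\nu(q^{\alpha\beta}\partial_\alpha\Phi\partial_\beta\Phi)$. The latter is removed by integrating by parts.

A *change of frame* is

$$
g\mapsto\bar g,\qquad \Gamma\mapsto\bar\Gamma=\Gamma-\Upsilon,\qquad \Phi\mapsto f(\Phi),\tag{2}
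$$

where $\bar g$ is first-order with a first-order inverse, $\Upsilon^\alpha_{\mu\nu}$ is symmetric and first-order, and $f$ is a diffeomorphism. Changing $g$ only re-expresses the coefficients of (1). Changing $\Phi$ acts by the chain rule.

To treat the connection, put

$$
D_\mu=D^\alpha_{\alpha\mu},\qquad D^{*\alpha}_{\mu\nu}=D^\alpha_{\mu\nu}-\delta^\alpha_{(\mu}D_{\nu)},\qquad \langle D,D\rangle=\mathfrak a^{\mu\nu}\big(D_\sigma D^\sigma_{\mu\nu}-D^\alpha_{\nu\sigma}D^\sigma_{\alpha\mu}\big).
$$

The map $*$ multiplies the trace by $(1-n)/2$ and is invertible, so we can write $C=D^*$. Expanding the curvature and the covariant derivative gives

$$
\begin{aligned}
\mathfrak a^{\mu\nu}R_{\mu\nu}(\Gamma)&=\mathfrak a^{\mu\nu}R_{\mu\nu}(\bar\Gamma)-\Upsilon^*\!\cdot\nabla^{\bar\Gamma}\mathfrak a+\langle\Upsilon,\Upsilon\rangle+\text{divergence},\\
D^*\!\cdot\nabla^\Gamma\mathfrak a&=D^*\!\cdot\nabla^{\bar\Gamma}\mathfrak a-2\langle D,\Upsilon\rangle .
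\end{aligned}
$$

Hence (1) keeps its form, with

$$
\bar D=D-\Upsilon,\qquad \bar{\mathfrak k}-\langle\bar D,\bar D\rangle=\mathfrak k-\langle D,D\rangle.\tag{3}
$$

## III. Invariant quantities and equations of motion

By (3), changes of $g$ and $\Gamma$ leave invariant $q$, $H$, $g^J$ and

$$
\hat\Gamma=\Gamma-D,\qquad P=\frac{\mathfrak k-\langle D,D\rangle}{\sqrt{-q}}.
$$

In the variables $(q,\hat\Gamma,\Phi)$ the connection enters only through the Einstein–Palatini term. Its equation makes it the Levi-Civita connection $\nabla$ of $q$. This leaves the *Einstein frame* Lagrangian

$$
\sqrt{-q}\,\big[R(q)+P(\Phi,X)+H(\Phi,X)\Box\Phi\big],\qquad X^{IJ}=q^{\mu\nu}\partial_\mu\Phi^I\partial_\nu\Phi^J.\tag{4}
$$

We identify $(P,H)$ with $(P+j'(\Phi)X,\,H+j(\Phi))$, since the two Lagrangians differ by a divergence. The orbits are then labelled by $(P,H,g^J)$ modulo redefinitions of $\Phi$.

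**Definition III.1.** The *null cones* of a solution are those of its Einstein metric $q$. A theory is *two-derivative* if $H=0$, $P=-\mathcal G_{IJ}(\Phi)X^{IJ}-V(\Phi)$ and $g^J=e^{2\alpha(\Phi)}q$.

The theories of [1] are two-derivative with $N=1$. In the notation of that paper, $\mathcal G=\pm(d\mathcal I_E^n/d\Phi)^2$ and $V=\mathcal I_2$. Their null cones are the light cones of every conformal frame.

From now on indices are moved with $q$, and $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. Write $P_{IJ}=\partial P/\partial X^{IJ}$. A *solution* means a solution of the equations of (4), so $\chi$ is test matter. The metric equation is

$$
\mathrm{Ric}=\tau+\lambda q,\tag{5}
$$

where

$$
\tau=-P_{IJ}\,d\Phi^I\odot d\Phi^J+(dH-H_X\Box\Phi\,d\Phi)\odot d\Phi,\qquad (n-2)\lambda=P_{IJ}X^{IJ}-P+XH_X\Box\Phi.\tag{6}
$$

The Euler–Lagrange expressions for $q^{\mu\nu}$ and $\Phi^I$ obey the Noether identity

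$$
\nabla^\mu\mathcal E_{\mu\nu}=-\tfrac12\mathcal E_I\,\partial_\nu\Phi^I.\tag{7}
$$

If $H=0$, the scalar equations have principal symbol $-2M$, where

$$M_{IJ}(k)=P_{IJ}k^2+2P_{IK,JL}\,k(\nabla\Phi^K)\,k(\nabla\Phi^L).$$

With braiding, the scalar equation is

$$P_\Phi+H_\Phi\Box\Phi+\Box H-2\nabla_\mu[(P_X+H_X\Box\Phi)\nabla^\mu\Phi]=0.$$

Its third derivatives cancel by Bochner's formula. Eliminating the Ricci tensor with (5) gives the form that we shall use:

$$
2H_X\big[|\nabla d\Phi|^2-(\Box\Phi)^2\big]+r_1\Box\Phi+r_0=0.\tag{8}
$$

Here $r_0,r_1$ depend only on $\Phi$, $X$, $\nabla\Phi\cdot\nabla X$ and $|\nabla X|^2$. Let $Z^{\mu\nu}$ be the derivative of the left side of (8) with respect to $\nabla_\mu\nabla_\nu\Phi$.

**Definition III.2.** A 2-jet satisfying the field equations is *regular* in either of two cases:

- *unbraided:* $H\equiv0$ and $\det M(k)\not\equiv0$;
- *braided:* $N=1$, $XH_X\ne0$, and $Z^\mu{}_\nu$ has $n$ distinct complex eigenvalues.

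Put $s=0$ in the first case and $s=1$ in the second. The condition on $Z$ is open and dense (Appendix B).

For $m\ge2$, let $E_m$ be the set of pairs consisting of an $m$-jet of $q$ and an $(m+s)$-jet of $\Phi$ at $0\in\mathbb R^n$, subject to the following conditions. The 2-jet is regular, (5) holds through order $m-2$, and the scalar equations hold through order $m+s-2$. For a symmetric tensor $h$ write

$$\gamma(h)_{\sigma\mu\nu}=\tfrac12(\partial_\mu h_{\nu\sigma}+\partial_\nu h_{\mu\sigma}-\partial_\sigma h_{\mu\nu}).$$

**Lemma III.1.** *Let $P,H$ be real-analytic. Then $E_m$ is an analytic manifold, and each of its points is the jet of a local solution. For $m\ge3$, $E_m\to E_{m-1}$ is an affine bundle. Its model space $\sigma_m$ consists of the homogeneous polynomials $(h,y)=(\delta q,\delta\Phi)$ of degrees $(m,m+s)$ such that $h$ solves the flat linearized vacuum Einstein equations and*

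$$
M(\partial)y=0\quad(s=0),\qquad Z^{\mu\nu}\big(\partial_\mu\partial_\nu y-\gamma(h)_{\sigma\mu\nu}\nabla^\sigma\Phi\big)=0\quad(s=1).\tag{9}
$$

*All coefficients are evaluated at the origin.*

The proof is in Appendix A.

## IV. Null cones and the Einstein frame

We compare a solution with metrics $\tilde q$ for which the tensor

$$S=\mathrm{Ric}(\tilde q)-\tilde\lambda\tilde q$$

has one of the following properties for some smooth function $\tilde\lambda$.

**(a)** $\operatorname{rank}S\le n-2$.

**(b)** $S=\Psi^*\tilde{\mathcal G}$ for a map $\Psi$ into a manifold of dimension at most $n-1$ carrying a symmetric tensor $\tilde{\mathcal G}$.

By (6), property (a) holds for every solution of every theory (1) with at most $n-2$ scalars. This includes braided theories, where the rank is at most two. It also holds for a perfect fluid with any equation of state. Property (b) holds for every solution of a two-derivative theory with at most $n-1$ scalars.

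Every term of $\gamma(\Psi^*\tilde{\mathcal G})_{\sigma\mu\nu}$ contains a factor $\partial_\sigma\Psi$. Thus (b) implies

$$
S(v,\cdot)=0,\qquad v^\sigma\gamma(S)_{\sigma\mu\nu}=0\qquad\text{for }v\in\ker d\Psi.\tag{10}
$$

**Theorem IV.1.** *Let $n\ge4$. There are integers*

$$c_r=\frac{r^{n-1}}{(n-1)!}+O(r^{n-2}),$$

*depending only on $n$, with the following property. For every theory with analytic $P,H$, any number of scalars, and every $r\ge3$, there is a closed subanalytic set $\Sigma_r\subset E_r$ of codimension at least $c_r$. If a solution $(q,\Phi)$ has its jet at $p$ in $E_r\setminus\Sigma_r$, and $\tilde q=u^{-2}q$ satisfies* (a) *or* (b) *near $p$, then $u$ is constant near $p$.*

Here $u$ is an arbitrary positive smooth function on spacetime. The theory solved by $\tilde q$ need not be analytic or regular, and it may be chosen after the solution $q$.

*Proof.* The conformal transformation law of the Ricci tensor and (5) give

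$$
S=\tau+(n-2)u^{-1}\nabla du+\theta q\tag{11}
$$

for a smooth function $\theta$. Put $W=(n-2)u^{-1}\nabla u$ and $L=\ker S$. We shall bound the dimension of the set of jets compatible with $W\neq0$.

**Step 1: four cases.** Every subspace of dimension at least three contains a spacelike plane. Hence every nonempty open set on which $W\ne0$ contains a smaller one on which $S$ has constant rank and one of the following holds throughout.

1. $L$ contains a nondegenerate plane.
2. $L$ is a degenerate plane whose null direction is not parallel to $W$.
3. $L$ is a degenerate plane whose null direction is $W$.
4. $L$ is a line, spanned by $v$, and (b) holds.

In case 1, choose a null basis $a,b$ of the complexified plane with $a\nparallel W$. In cases 2 and 3, choose a basis of $L$ with $a$ null and $b$ a unit spacelike vector.

In case 3, $|\nabla u|^2$ vanishes on an open set, so $\nabla du(\nabla u,\cdot)=0$. Therefore

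$$
\tau(\nabla u,\cdot)+\theta\,du=0.\tag{12}
$$

In case 4, $L=\ker d\Psi$ and the adjugate of $S$ is a nonzero multiple of $v\otimes v$. So (10) gives

$$
(\operatorname{adj}S)^{\rho\sigma}\gamma(S)_{\sigma\mu\nu}=0.\tag{13}
$$

The unknown theory no longer appears in these conditions.

**Step 2: the equations for the highest derivatives.** Fix the case and the rank of $S$. A point of $E_m$, an $(m+1)$-jet of $u$ and an $(m-1)$-jet of $\theta$ determine the $(m-1)$-jet of (11). Let $Y_m$ be the set of such triples satisfying the following conditions.

- At the origin, $u>0$, $W\ne0$, and $S$ has the chosen rank and type of kernel.
- The minors of $S$ of size one more than that rank vanish through order $m-1$.
- In case 3, (12) holds through order $m-1$. In case 4, (13) holds through order $m-2$.

For $m\ge3$, two points in a fibre of $Y_m\to Y_{m-1}$ differ by $(h,y)\in\sigma_m$ and by homogeneous polynomials $w=(n-2)\delta u/u(0)$ and $z=\delta\theta$, of degrees $m+1$ and $m-1$. Their tensors $S$ first differ in degree $m-1$, by

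$$
\delta S_{\mu\nu}=\partial_\mu\partial_\nu w+z\,q_{\mu\nu}-W^\sigma\gamma(h)_{\sigma\mu\nu}+\delta\tau_{\mu\nu}.\tag{14}
$$

Here $\delta\tau$ is linear in $(h,y)$, and all coefficients are evaluated at the origin.

Write $S(0)=S_0\oplus0$ with $S_0$ invertible. The minor obtained by bordering $S_0$ with row $i$ and column $j$ changes in degree $m-1$ by $\det S_0\,\delta S_{ij}$. Together with (12) and (13), this gives the linear system

$$
\begin{aligned}
\delta S|_{L\times L}&=0&&\text{in all cases},\\
\delta\tau(W,\cdot)+zW^\flat&=0&&\text{in case 3},\\
v^\sigma\gamma(\delta S)_{\sigma\mu\nu}&=0&&\text{in case 4}.
\end{aligned}\tag{15}
$$

The dimension of a fibre is at most that of the solution space of (15), which we may compute over $\mathbb C$.

**Step 3: solutions with $h=y=0$.** These form a space of dimension at most

$$
d_m=\binom{m+n-1}{n-2}+\binom{m+n-3}{n-3},
$$

provided $m\ge4$ in case 4.

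In cases 1–3, $z$ is determined by $w$. Use linear coordinates $(x^a,x^b,x')$ adapted to $a,b$. In case 2, $\partial_a^2w=\partial_a\partial_bw=0$. Thus $w=w_0(x^b,x')+x^aw_1(x')$, which gives exactly $d_m$ parameters. In cases 1 and 3, $\partial_a^2w=\partial_b^2w=0$; in case 3 this uses $z=0$. Then $w$ is a combination of $1,x^a,x^b,x^ax^b$ with coefficients depending on $x'$. Replacing $x^ax^b$ by $(x^b)^2$ embeds this space in the previous one.

In case 4, put $\xi=d(\partial_vw)+2zv^\flat$. The last equation of (15) reads

$$\partial_{(\mu}\xi_{\nu)}=q_{\mu\nu}\,\partial_vz.$$

So $\xi$ is a flat conformal Killing field, homogeneous of degree $m-1\ge3$, and it vanishes. It follows that $\partial_vw$ is a multiple of $(v^\flat\cdot x)^m$ and that it determines $z$. This leaves at most $\binom{m+n-1}{n-2}+1\le d_m$ parameters.

**Step 4: gravitational waves violate (15).** Let $k\neq0$ be a complex null covector, with $Z(k,k)\ne0$ in the braided case. Let $e$ be symmetric, trace-free and transverse to $k$, and take $h=e\,(k\cdot x)^m$.

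In the unbraided case $(h,0)\in\sigma_m$ and $\delta\tau=0$. In the braided case, (9) is solved by $y=y_0(k\cdot x)^{m+1}/(m+1)$ for a unique $y_0$. The resulting change of $\nabla d\Phi$ is

$$m(k\cdot x)^{m-1}\big[y_0\,k\otimes k-k\odot e(\nabla\Phi,\cdot)+\tfrac12k(\nabla\Phi)\,e\big].$$

This tensor is trace-free, and its contraction with $\nabla\Phi$ is parallel to $k$. By (6), $\delta\tau=m(k\cdot x)^{m-1}\rho\,k\odot d\Phi$, with $\rho$ continuous in $(k,e)$. Set $\rho=0$ in the unbraided case. In both cases the wave contributes $m(k\cdot x)^{m-1}B$ to (14), where

$$
B=\tfrac12k(W)\,e-k\odot e(W,\cdot)+\rho\,k\odot d\Phi.\tag{16}
$$

Form a matrix whose rows are the equations (15), with $\partial$ replaced by $k$. Its three columns correspond to $w$, $z$ and the wave, that is, to

$$(\delta S,\delta\tau,z)=(k\otimes k,0,0),\qquad(q,0,1),\qquad(B,\rho\,k\odot d\Phi,0).$$

We claim that it has rank three for some $(k,e)$.

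*Cases 1 and 2.* Write $k_a=k(a)$, $B_{ab}=B(a,b)$ and so on. Up to a nonzero constant, the minor on the rows $aa,ab,bb$ is, respectively,

$$k_b^2B_{aa}-k_a^2B_{bb}\qquad\text{or}\qquad k_a\,(k_bB_{aa}-k_aB_{ab}).$$

The polarizations $e$ form a vector bundle over the cone. It therefore suffices to find $(k,e)$ with $k_a=0$ and $k_bB_{aa}\neq0$, and then perturb it so that $k_a\ne0$. When $k_a=0$, (16) gives $B_{aa}=\frac12k(W)e(a,a)$.

The set $K=\{k:k^2=k_a=0\}$ spans the annihilator of $a$. It is irreducible for $n\ge5$ and is a union of two totally null planes for $n=4$. We need three facts about it.

- Since $W\nparallel a$, the function $k(W)$ is not identically zero on some component.
- The function $k_b$ is not identically zero on any component. For $n\ge5$ this follows from $b\nparallel a$. For $n=4$, $b$ would otherwise lie in a totally null plane containing $a$.
- In the braided case, $Z(k,k)$ is not identically zero on any component. Otherwise, for $n=4$, $Z$ would preserve a totally null plane. For $n\ge5$, invariance of $K$ under $k\mapsto k+ta^\flat$ would give $Za\parallel a$. Either way $Z$ would have a null eigenvector. This is impossible, because its eigenvectors form an orthogonal basis.

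Choose $k\in K$, not parallel to $a^\flat$, at which all these functions are nonzero. Then $a^\flat$ is a nonzero null element of the nondegenerate space $k^\perp/k$. So there is a null covector $l\perp k$ with $l(a)\ne0$, and $e=l\otimes l$ has the required property.

In the two remaining cases take $k$ real, with $k(W)\neq0$. The screen $\{k^\sharp,W\}^\perp$ is then Euclidean of dimension $n-2\ge2$. Take $e\ne0$ trace-free on the screen and zero on $k^\sharp$ and $W$. Suppose that a combination of the three columns with coefficients $(w,z,t)$ vanishes.

*Case 3.* The vector $b$ has a nonzero projection to the screen, so we may arrange $e(b,b)\ne0$. The second equation of (15) reads

$$\tfrac12t\rho\,\big[k(W)\,d\Phi+d\Phi(W)\,k\big]+zW^\flat=0.$$

In the braided case $d\Phi$ is not null, so $k$ can be chosen with $k,d\Phi,W^\flat$ independent. Thus $t\rho=z=0$, which is also true in the unbraided case. The $aa$ row now gives $w=0$, and the $bb$ row gives $t=0$.

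*Case 4.* Choose $k(v)\ne0$. On the screen, the last equation of (15) becomes $zq+\frac12t\,k(W)e=0$. Hence $z=t=0$, and $\delta S(v,v)=0$ gives $w=0$. This proves the claim.

**Step 5: the count.** Fix a $3\times3$ minor $\omega(k,e)$ that is not identically zero. The cofactors of its third column are homogeneous polynomials in $k$ alone. Replace $k$ by $\partial$ in them, apply them to the corresponding left sides of (15), and add. This eliminates $w$ and $z$ and yields a necessary linear condition $\Omega(h,y)=0$.

For $m\ge\delta$, the operator $\Omega$ maps the wave of Step 4 to a nonzero multiple of

$$\omega(k,e)\,(k\cdot x)^{m-\delta},$$

where $\delta=3$ in cases 1–3 and $\delta\le6$ in case 4. The covectors $k$ for which $\omega(k,e)\ne0$ for some $e$ contain an open subset of the irreducible null cone. A polynomial vanishing on that subset is divisible by $k^2$. By duality, the corresponding powers $(k\cdot x)^j$ span all harmonic polynomials of degree $j$, a space of dimension

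$$\eta_j=\binom{j+n-2}{n-2}+\binom{j+n-3}{n-2}.$$

Thus $\Omega$ has rank at least $\eta_{m-\delta}$ on $\sigma_m$. By Step 3, the fibres of $Y_m\to Y_{m-1}$ have dimension at most

$$
\dim\sigma_m-(\eta_{m-\delta}-d_m),\qquad\text{and}\qquad \eta_{m-\delta}-d_m=\frac{m^{n-2}}{(n-2)!}+O(m^{n-3}).\tag{17}
$$

For the finitely many small $m$ not covered, the excess over $\dim\sigma_m$ is at most the number of coefficients of $(w,z)$. Also $\dim Y_2\le\dim E_2+\binom{n+3}3+n+1$.

Over a small box of values of $(q,\Phi,d\Phi)$, all these sets are globally subanalytic. Indeed, $P,H$ are analytic, and the remaining variables enter semialgebraically. We use two standard properties of such sets [14]:

- projections and closures stay in the class and do not raise dimension;
- a set whose fibres over $A$ have dimension at most $d$ has dimension at most $\dim A+d$.

Summing (17) and using Lemma III.1 gives $\dim Y_r\le\dim E_r-c_r$, with $c_r$ as stated.

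Let $\Sigma_r$ be the closure in $E_r$ of the union of the projections of $Y_r$, over the finitely many cases and ranks. If the jet of a solution at $p$ avoids $\Sigma_r$, so do its jets at nearby points, in translated coordinates. None of the cases of Step 1 can then occur near $p$. Hence $du=0$ there. ∎

The order needed is explicit. For $n=4$ and property (a), only cases 1–3 arise, and $\eta_{m-3}-d_m=\frac12m(m-15)$. The codimension is then at least $\frac16r(r+1)(r-22)-20$, which is positive for $r\ge23$.

## V. Null cones and the orbit of a theory

Fix $r\ge3$ with $c_r>0$.

**Definition V.1.** A solution is *generic at $p$* if its jet lies in $E_r\setminus\Sigma_r$ and the relevant condition below holds at $p$.

- *Single field, unbraided:* $XP_X\ne0$ and $d\Phi\wedge dX\ne0$.
- *Single field, braided:* $d\Phi\wedge dX\wedge d\Box\Phi\ne0$.
- *Two-derivative, with $N\le n-1$:* $\tau^\mu{}_\nu$ has $N$ distinct nonzero complex eigenvalues. For each real eigenvector $v$ with nonzero eigenvalue, the form $\mathcal G(\nabla d\Phi,d\Phi(v))$ on $v^\perp$ is not a multiple of $q$. Here $\nabla d\Phi$ includes the Levi-Civita connection of $\mathcal G$.

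Generic jets are open and dense in $E_r$, where in the first case we restrict to $XP_X\neq0$ (Appendix B). By Lemma III.1, each is realized by a solution.

**Theorem V.1.** *Let $(q,\Phi)$ be a solution of an analytic theory $\mathcal T$, generic at $p$. Suppose that a solution $(\tilde q,\Psi)$ of a smooth theory $\tilde{\mathcal T}$ with $\tilde N$ fields has the same null cones near $p$. After multiplying the gravitational action of $\tilde{\mathcal T}$ by a positive constant, the following hold.*

1. *If $N=\tilde N=1$, a change of frame identifies the two solutions near $p$ and the two gravitational actions on a neighbourhood of $(\Phi,X)(p)$.*
2. *If both theories are two-derivative and $N,\tilde N\le n-1$, then $\tilde N\ge N$. If $\tilde N=N$, a change of frame identifies the solutions near $p$ and the gravitational actions near $\Phi(p)$.*
3. *In either situation with $\tilde N=N$, suppose also that both matter metrics are conformal to the Einstein metrics and have the same unparametrized timelike geodesics. Then the matter couplings agree up to a constant factor.*

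*Proof.* By Theorem IV.1, $\tilde q$ is a constant multiple of $q$. Multiplying an action by $c$ multiplies its Einstein metric by $c^{2/(n-2)}$, so we may assume $\tilde q=q$. Then

$$
\tau+\lambda q=\tilde\tau+\tilde\lambda q.\tag{18}
$$

(1) By (6), $\tau=d\Phi\odot\beta$ and $\tilde\tau=d\Psi\odot\tilde\beta$, where

$$\beta=H_X\,dX+(H_\Phi-P_X-H_X\Box\Phi)\,d\Phi\neq0.$$

Both tensors vanish on $\ker d\Phi\cap\ker d\Psi$. This subspace has dimension at least two, so the Lorentzian metric $q$ does not vanish on it. Hence $\tilde\lambda=\lambda$ and $\tilde\tau=\tau\ne0$.

By unique factorization, $d\Psi$ is nonzero and parallel to $d\Phi$ or to $\beta$. In the unbraided case the two directions coincide. In the braided case

$$\beta\wedge d\beta=-H_X^2\,dX\wedge d\Box\Phi\wedge d\Phi\ne0,$$

so $\beta$ is not parallel to a gradient on any open set. In both cases $\Psi=f(\Phi)$ with $f'\ne0$, and we redefine $\Psi$ to equal $\Phi$.

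The map $(\Phi,X)$ is a submersion at $p$, so identities along the solution hold on an open subset of the $(\Phi,X)$ plane. The $dX$ component of $\tilde\beta=\beta$ gives $\tilde H_X=H_X$. Thus $\tilde H-H$ depends only on $\Phi$, and an integration by parts removes it. The $d\Phi$ component then gives $\tilde P_X=P_X$. Finally $\tilde\lambda=\lambda$ gives $\tilde P=P$.

(2) Now (18) reads $\Psi^*\tilde{\mathcal G}=\Phi^*\mathcal G+\theta q$, with $\theta=\lambda-\tilde\lambda$. At a point near $p$ choose $0\ne v\in\ker d\Psi$. It is an eigenvector of $\tau$ with eigenvalue $-\theta$. In normal coordinates, (10) gives

$$
2\,\mathcal G(\nabla d\Phi,d\Phi(v))+2\,v^\flat\odot d\theta-v(\theta)\,q=0.
$$

If $\theta\ne0$, the restriction of this identity to $v^\perp$ contradicts genericity. Therefore

$$\Psi^*\tilde{\mathcal G}=\Phi^*\mathcal G,\qquad \tilde V(\Psi)=V(\Phi).$$

Since $\tau$ has rank $N$, we have $\ker d\Psi\subset\ker\tau=\ker d\Phi$, so $\tilde N\ge N$. If $\tilde N=N$, the two maps are submersions with the same local fibres. Then $\Psi=f(\Phi)$ for a local diffeomorphism $f$, with $f^*\tilde{\mathcal G}=\mathcal G$ and $\tilde V\circ f=V$.

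(3) This is Weyl's classical argument. Write $\tilde g^J=e^{2\varphi}g^J$. The two geodesic equations differ by $2U(\varphi)U-g^J(U,U)\operatorname{grad}\varphi$, which must be parallel to $U$ for every timelike $U$. Hence $d\varphi=0$. The solution covers an open set of the arguments of the coupling functions, and the claim follows. ∎

**Corollary V.1.** *Take two theories of [1] with Einstein frame data $(\epsilon,\mathcal V)$ and $(\tilde\epsilon,\tilde{\mathcal V})$, where $\epsilon,\tilde\epsilon\in\{\pm1\}$ and the potentials are analytic on $\mathbb R$. The following are equivalent.*

1. *One generic solution germ of the first theory has the null cones of a solution of the second.*
2. *The solution germs of the two theories have the same set of null cone fields.*
3. *$\tilde\epsilon=\epsilon$ and $\tilde{\mathcal V}(\Phi)=c\,\mathcal V(\pm\Phi+\Phi_0)$ for constants $c>0$ and $\Phi_0$.*

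*Proof.* Rescaling the metric and redefining the field shows that (3) implies (2). Generic solutions exist, so (2) implies (1). Under (1), Theorem V.1 gives $\tilde\epsilon f'^2=\epsilon$ and the relation between the potentials on an interval. Analyticity extends it to $\mathbb R$. ∎

### A. Palatini $F(\hat R)$ gravity

These theories lie on the singular orbits $\epsilon=0$ of [1]. Their vacuum Einstein frame metrics satisfy $\mathrm{Ric}\propto q$ and cannot determine $F$. One massless scalar source removes this degeneracy. Consider

$$\sqrt{-g}\,\big[F(\hat R)-g^{\mu\nu}\partial_\mu\Phi\partial_\nu\Phi\big],\qquad F'>0,\quad F''\ne0.$$

Put $t=1/F'(\hat R)$, $q=t^{-2/(n-2)}g$ and $\mathcal I_2(t)=t^{n/(n-2)}(\hat R/t-F)$. The Einstein frame Lagrangian is $\sqrt{-q}\,[R-tX-\mathcal I_2(t)]$. Where $\mathcal I_2''\ne0$, the equation $X=-\mathcal I_2'(t)$ eliminates $t$. This gives (4) with

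$$H=0,\qquad P_X=-t,\qquad XP_X-P=\mathcal I_2.$$

Let $F$ be analytic. Suppose that a generic solution shares its light cones with a solution for a function $\tilde F$ obeying the same inequalities. By Theorem V.1, $\tilde q=cq$, $\Psi=f(\Phi)$ and

$$\tilde P\big(f'(\Phi)^2X/c\big)=P(X)/c$$

on an open set. Since $X\tilde P_X\ne0$, the function $f'^2$ is a constant $c_1$. It follows that $\tilde t=t/c_1$ and $\tilde{\mathcal I}_2(\tilde t)=\mathcal I_2(t)/c$. Inverting the Legendre transformation, with $c_2=c_1^{2/(n-2)}/c$, we obtain

$$
\tilde F(c_2\hat R)=c_1c_2\,F(\hat R)
$$

near $\hat R(p)$. The light cones of one generic solution therefore determine $F$ on an interval, up to the units of action and length.

### B. Optimality

Genericity cannot be omitted. Friedmann solutions of all theories are conformally flat. There are also inhomogeneous exceptions: Fonarev's solutions with an exponential potential are conformal to static solutions with zero potential [16].

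The bounds on the number of fields cannot be raised either. With one more field, uniqueness fails for every solution.

**Theorem V.2.** *For every Lorentzian metric $q$ and point $p$ there is a function $u>0$ with $du(p)\ne0$ such that $\tilde q=u^{-2}q$ is, near $p$, the Einstein metric of a regular solution of each of the following:*

1. *a two-derivative theory with $n$ fields and positive definite $\tilde{\mathcal G}$;*
2. *an unbraided theory with $n-1$ fields.*

*Proof.* Fix $u(p)>0$ and $du(p)\ne0$. The Hessian of $u$ enters $\mathrm{Ric}(\tilde q)$ through the invertible combination $(n-2)\nabla du+q\,\Box u$. Choose it so that $\mathrm{Ric}(\tilde q)$ is positive definite at $p$ and diagonal in an orthonormal frame, with distinct eigenvalues.

(1) Let $\Psi$ be a coordinate chart, and set $\tilde{\mathcal G}=\mathrm{Ric}(\tilde q)$ and $\tilde V=0$. Then (5) holds, and (7) gives the scalar equations. This use of the Bianchi identity is well known [17].

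(2) Covariant derivatives and traces now refer to $\tilde q$. Let $v$ be the unit timelike Ricci eigenvector and $\tilde\lambda$ its eigenvalue. Take independent first integrals $\Psi^1,\dots,\Psi^{n-1}$ of $v$. Then

$$S=\mathrm{Ric}-\tilde\lambda\tilde q=S_{IJ}(x)\,d\Psi^I\odot d\Psi^J,$$

with $S_{IJ}$ invertible.

For a spacelike eigenvector $a$ with eigenvalue $\lambda_a$,

$$(\nabla_a\mathrm{Ric})(v,a)=(\tilde\lambda-\lambda_a)\,\tilde q(\nabla_av,a).$$

We can make the left side nonzero at $p$ by choosing $\partial_a^2\partial_vu(p)$. Since $v(X^{IJ})=(\mathcal L_v\tilde q^{-1})(d\Psi^I,d\Psi^J)$, some component $X^*$ of $X^{IJ}$ then has $v(X^*)\ne0$. So $(\Psi,X^*)$ are coordinates near $p$.

Put $\Pi=-(n-2)\tilde\lambda-\operatorname{tr}S$. The Einstein tensor equals $S+\frac12\Pi\tilde q$, and the $v$ component of the Bianchi identity is

$$
v(\Pi)+S_{IJ}\,v(X^{IJ})=0.\tag{19}
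$$

Define

$$\tilde P(\Psi,X)=\Pi(x)-S_{IJ}(x)\big(X^{IJ}-X^{IJ}(x)\big),\qquad x=x(\Psi,X^*).$$

On the given fields, $\tilde P=\Pi$. By (19) the dependence through $x$ does not contribute to $\tilde P_{IJ}$ there, so $\tilde P_{IJ}=-S_{IJ}$. Thus (5) holds. The scalar equations follow from (7), because the $d\Psi^I$ are independent. Finally $M_{IJ}(v^\flat)=S_{IJ}$ is invertible, so the solution is regular. ∎

## VI. Conclusions

The orbits of [1,5] were known to consist of solution-equivalent theories. We have shown that the null cones of one generic solution already separate the gravitational orbits with a dynamical scalar, up to normalization. Free-fall trajectories then fix a conformal matter coupling. Consequently no further conformal transformation, whether higher-derivative, non-local or dependent on the solution, can merge distinct orbits. For several scalars, we found the exact number of fields at which uniqueness of the Einstein metric fails: $n$ for two-derivative theories and $n-1$ for the general action (1).

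The results are local in spacetime and in field space. For a general multi-field function $P(\Phi,X)$ we recover the Einstein metric but not the whole Lagrangian, since one solution does not cover an open set of its arguments. The exceptional set $\Sigma_r$ is bounded in dimension but not classified. The proof relies on gravitational waves, so the case $n=3$ is not covered.

## Appendix A. Proof of Lemma III.1

All operators below have coefficients frozen at the origin and act on homogeneous polynomials. A nonzero homogeneous scalar operator with constant coefficients is surjective, since its dual is multiplication by a nonzero polynomial. This applies to $\Box$, $Z(\partial,\partial)$ and $\det M(\partial)$. Using the adjugate, $M(\partial)$ is surjective too. In orthonormal coordinates $\partial_0$ is also surjective on harmonic polynomials, because multiplication by $k_0$ is injective modulo $k^2$.

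The linearized Einstein operator maps onto the divergence-free symmetric tensors. Given such a tensor $\Theta$, solve $\Box\bar h=-2\Theta$. Then $\zeta_\nu=\partial^\mu\bar h_{\mu\nu}$ is harmonic. Choose a harmonic symmetric tensor $h'$ with

$$h'_{ij}=0,\qquad\partial^0h'_{0i}=\zeta_i,\qquad\partial^0h'_{00}=\zeta_0-\partial^ih'_{i0}.$$

The tensor $\bar h-h'$ is divergence-free, so its trace reversal has linearized Einstein tensor $\Theta$.

It follows that the field equations are submersive at regular 2-jets and define an analytic manifold there. Now let $m\ge3$, and take $(m-1)$-jets of $q$ and $\Phi$ satisfying the equations through order $m-3$. We extend them in two steps.

First add a term of degree $m$ to $\Phi$. The scalar equations contain at most first derivatives of $q$. Surjectivity of $M(\partial)$ or $Z(\partial,\partial)$ therefore lets us solve them through order $m-2$.

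Next let $\Theta$ be the part of degree $m-2$ of $\mathcal E_{\mu\nu}$. By (7), $\partial^\mu\Theta_{\mu\nu}=0$. This remains true in the braided case, since (8) differs from the original scalar equation by terms linear in $\mathcal E_{\mu\nu}$. So $\Theta$ can be cancelled by a term of degree $m$ in $q$, which does not affect the scalar equations at that order.

At each step the choices form an affine space of constant dimension, depending analytically on the previous data. The map $E_m\to E_{m-1}$ is the composition of two consecutive steps. Reading off the highest-order terms shows that it is affine, with model space $\sigma_m$.

Finally we apply Goldschmidt's existence theorem [15]. If the successive prolongations of an analytic system project onto one another and their symbols form vector bundles, then every point of every prolongation is the jet of a local analytic solution. Both hypotheses were verified above. ∎

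## Appendix B. Density of regular and generic jets

By Appendix A, density of a condition on low-order jets implies its density at all higher orders.

**Braided theories.** Fix a 1-jet with $XH_X\ne0$. Let $T$ be the trace-free part of $\nabla d\Phi$ on $\ker d\Phi$. Then $(\Box\Phi,dX,T)$ are linear coordinates on Hessians, and (8) takes the form

$$\operatorname{tr}T^2=c(\Box\Phi,dX).$$

Here $c$ is quadratic in $\Box\Phi$, with leading coefficient $\frac{n-2}{n-1}$. It is positive for large $\Box\Phi$, and it takes positive values arbitrarily near each of its zeros. Real solutions with $T\ne0$ therefore exist and are dense among all solutions. Near them $dX$ can be varied freely, so $d\Phi\wedge dX\ne0$ is a dense condition.

For fixed $(\Box\Phi,dX)$, the tensor $Z$ equals $4H_X(T\oplus0)$ plus a fixed tensor. The top-degree part of its discriminant is a nonzero multiple of the discriminant of $T\oplus0$. This is not divisible by $\operatorname{tr}T^2$, as one sees by giving $T$ the $(n-1)$-th roots of unity as eigenvalues. So the discriminant does not vanish identically on the irreducible complex quadric $\operatorname{tr}T^2=c$. Nor can it vanish on an open set of smooth real points, since such a set is Zariski dense. Regular jets are therefore dense.

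The map $y\mapsto(Z(\partial,\partial)y,\Box y)$ from cubics to pairs of linear forms is surjective, because the quadrics $Z(k,k)$ and $k^2$ are coprime. Hence $d\Box\Phi$ can be chosen freely, and $d\Phi\wedge dX\wedge d\Box\Phi\ne0$ is dense.

**Unbraided single-field theories.** For $X\neq0$ the scalar equation does not involve the components of $\nabla d\Phi$ that mix $\nabla\Phi$ with $\ker d\Phi$. These components determine $d\Phi\wedge dX$, which is therefore nonzero on a dense set.

**Two-derivative theories.** Regularity means that $\mathcal G$ is nondegenerate. The map $d\Phi\mapsto X$ is a submersion on the dense set where $d\Phi$ has rank $N$. The nonzero eigenvalues of $\tau$ are those of $\mathcal GX$, whose determinant and discriminant are nonzero polynomials in $X$. This proves density of the eigenvalue condition. The scalar equations prescribe only the traces of the Hessians $\nabla d\Phi^I$. Since $\mathcal G(\cdot,d\Phi(v))\ne0$ for each of the finitely many eigendirections $v$, the remaining condition excludes finitely many proper affine subspaces of Hessians.

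All these conditions are open. Since $\Sigma_r$ is closed and has positive codimension, generic jets are open and dense.
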